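\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Sharp Monotonicity And Failure Of Partial Regularity For Pseudo-Harmonic Maps\footnotetext{\textbf{Keywords}: Pseudo-Harmonic Maps, Stationary Maps, Monotonicity Theorem, Liouville Theorem, Partial Regularity, Defect Measure}\footnotetext{\textbf{MSC 2020}: 58E20, 32V05, 35H20, 53C17}}
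\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that stationary pseudo-harmonic maps from a pseudo-Hermitian manifold of dimension $2m+1$ to an arbitrary Riemannian manifold satisfy a monotonicity inequality with exponent $\min\{m,2\}$. This exponent is smaller than the scaling exponent $2m$, and it is optimal. A Liouville theorem follows. For $m\ge2$ we construct nonconstant smooth pseudo-harmonic maps of arbitrarily small energy from the standard CR sphere to a fixed round sphere. As an application, the partial regularity theorem of Evans and Bethuel is shown to be false in pseudo-Hermitian geometry: on the sphere and on the Heisenberg group, a strong limit of smooth pseudo-harmonic maps into a closed manifold can have a singular set of positive volume.
\end{abstract}

\section{Introduction}

The regularity theory of harmonic maps into general targets starts from the monotonicity formula (cf. \cite{price,su}). It leads to the gradient estimate for smooth maps of small energy \cite{schoen}, to the theorem of Evans \cite{evans} and Bethuel \cite{bethuel} that the singular set of a stationary map has zero Hausdorff measure in codimension two, and to Lin's theorem \cite{lin} that energy is lost in a weak limit only along a rectifiable set of codimension two. A basic problem is whether this theory has a subelliptic counterpart.

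Let $(M^{2m+1},\theta)$ be a pseudo-Hermitian manifold and $(N,h)$ a Riemannian manifold. Pseudo-harmonic maps $f:M\to N$ (cf. \cite{bdu,jostxu}) are the critical points of
\begin{align}
E_H(f)=\frac12\int_M|d_bf|^2\,dV,
\end{align}
where $d_bf$ is the restriction of $df$ to the horizontal bundle. Under convexity conditions on the target they behave like harmonic maps. Jost-Xu \cite{jostxu} solved the Dirichlet problem for maps into regular balls. For such maps, Chong-Dong-Ren-Zhang \cite{cdrz} proved a horizontal gradient estimate and a Liouville theorem. For nonpositively curved targets there are theorems of Eells-Sampson type (cf. \cite{changchang,renyang}) and a Lipschitz regularity theorem \cite{agj}.

Much less is known for general targets. On Carnot groups, Wang \cite{wang} proved that weak solutions are smooth near points satisfying a smallness condition, the $\varepsilon$-regular points, and deduced partial regularity for a class of maps called stationary there. Zhao \cite{zhao} studied the heat flow for small horizontal energy. The missing tool is a monotonicity formula; for related difficulties with scalar equations, see \cite{ff,garofalo}. Let $B_r(x_0)$ be the Carnot-Carath\'eodory ball. Its volume is of order $r^{2m+2}$, so the scale-invariant energy is $r^{-2m}\int_{B_r(x_0)}|d_bf|^2$.

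This paper shows that the correct exponent is not $2m$, and that for $m\ge2$ all three Riemannian theorems above fail. We call a weak solution \emph{stationary} if it is also critical for deformations of the domain by contact flows (Definition \ref{def-stationary}). Smooth solutions and their strong limits are stationary.

\begin{theorem}\label{thm-mono}
Suppose that $(M^{2m+1},\theta)$ is a pseudo-Hermitian manifold and $\Omega\Subset M$. Set $\beta=\min\{m,2\}$. There are $C_1,R_0>0$, depending only on $(M,\theta)$ and $\Omega$, such that for $x_0\in\Omega$ and $0<r\le R\le R_0$, every stationary pseudo-harmonic map from $B_R(x_0)$ to any Riemannian manifold satisfies
\begin{align}\label{a-mono}
\frac1{r^\beta}\int_{B_r(x_0)}|d_bf|^2\le\frac{C_1}{R^\beta}\int_{B_R(x_0)}|d_bf|^2 .
\end{align}
On the Heisenberg group $\HH^m$ this holds for all $x_0$ and $R$ with $C_1=C_1(m)$, and it is false for every exponent larger than $\beta$.
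\end{theorem}

The proof is in Section \ref{sec-mono}. Letting $R\to\infty$ gives a Liouville theorem with no condition on the target or on the image.

\begin{theorem}\label{thm-liouville}
Suppose that $f:\HH^m\to N$ is a stationary pseudo-harmonic map and $\liminf_{R\to\infty}R^{-\beta}\int_{B_R(0)}|d_bf|^2=0$. Then $f$ is constant.
\end{theorem}

For $m\ge2$, both theorems are sharp already for smooth maps into a round sphere.

\begin{theorem}\label{thm-small}
For every $m\ge2$ there are an integer $n=n(m)$ and a constant $C_2=C_2(m)$ with the following properties, where $S^n$ is the unit sphere.
\begin{enumerate}[(i)]
\item There is a nonconstant smooth pseudo-harmonic map $v:\HH^m\to S^n$ such that $\int_{B_R(0)}|d_bv|^2\le C_2R^2$ for all $R>0$.
\item For every large integer $\ell$ there is a smooth pseudo-harmonic map $v_\ell$ from the standard CR sphere $S^{2m+1}$ to $S^n$ such that
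\begin{align*}
E_H(v_\ell)\le C_2\,\ell^{1-m}\qquad\mbox{and}\qquad\max|d_bv_\ell|^2\ge C_2^{-1}\ell .
\end{align*}
\end{enumerate}
\end{theorem}

These maps are constructed in Section \ref{sec-small}. They show that there is no energy gap, and that the regular ball condition in the gradient estimate of \cite{cdrz} cannot be replaced by smallness of the energy. They are also the building blocks of our main result. In its statement, $M$ is either $S^{2m+1}$ or the compact quotient $\Gamma\backslash\HH^m$ of Section \ref{sec-basic}, and $\Pi:M\to\Sigma$ is the quotient by the Reeb flow. Thus $\Sigma$ is $\CC P^m$ or a flat torus.

\begin{theorem}\label{thm-sing}
Suppose that $m\ge2$ and that $M$ is $S^{2m+1}$ or $\Gamma\backslash\HH^m$. Let $K\subset\Sigma$ be any nonempty closed nowhere dense set. Then there are a smooth metric $h$ on $N=M\times S^n\times S^1$, arbitrarily $C^\infty$-close to the product metric, and a stationary pseudo-harmonic map $f:M\to(N,h)$ with
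\begin{align*}
\Sing f=\Pi^{-1}(K).
\end{align*}
Moreover, $f$ is the strong limit, in the Folland-Stein space $S^2_1$, of smooth pseudo-harmonic maps from $M$ to $(N,h)$.
\end{theorem}

Taking for $K$ the complement of a dense open set of small measure, we see that the singular set can fill all but an arbitrarily small part of the volume of $M$. The examples on $\Gamma\backslash\HH^m$ lift to $\HH^m$. They are even stationary with respect to all smooth vector fields (Remark \ref{rem-all}). Hence a class of weak solutions for which partial regularity holds, as in \cite{wang}, can contain neither all strong limits of smooth solutions nor all solutions which are critical for domain variations.

The same construction disproves the analogue of Lin's theorem.

\begin{theorem}\label{thm-defect}
Let $M$ and $N$ be as in Theorem \ref{thm-sing}, and let $\nu$ be any finite Borel measure on $M$ which is invariant under the Reeb flow. Then there are a smooth metric $h$ on $N$, arbitrarily $C^\infty$-close to the product metric, and smooth pseudo-harmonic maps $f_i:M\to(N,h)$ converging weakly in $S^2_1$ to a smooth map $f$, such that
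\begin{align*}
|d_bf_i|^2\,dV\rightharpoonup|d_bf|^2\,dV+\nu .
\end{align*}
\end{theorem}

Theorems \ref{thm-sing} and \ref{thm-defect} are proved in Section \ref{sec-sing}. We do not decide whether partial regularity holds for $m=1$, for real analytic targets, or for energy minimizers.

Three ideas are borrowed from other problems. Monotonicity formulas were derived from contact variations by Schoen-Wolfson \cite{sw} and Rivi\`ere \cite{riviere} for Legendrian surfaces, and our Hamiltonian for $m\ge2$ is a regularization of the arctangent function used in \cite{riviere}. The reduction to an ordinary differential equation follows Smith \cite{smith}. The strategy of prescribing a singular set by adjusting a smooth metric is that of Simon \cite{simon} for minimal hypersurfaces. We also mention that on Riemannian domains Jiang-Li-Yu \cite{jly} recently constructed stationary harmonic maps with singular sets of codimension two. By Bethuel's theorem, those sets have measure zero in that dimension.

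\section{Basic Notions}\label{sec-basic}

We fix our conventions here and refer to \cite{dt} for background. Let $HM=\ker\theta$ be the horizontal bundle, $J$ its complex structure and $\xi$ the Reeb field. We use $d\theta(V,W)=V\theta(W)-W\theta(V)-\theta([V,W])$. The Levi metric is $G_\theta=\frac12d\theta(\cdot,J\cdot)$ and the Webster metric is $g_\theta=G_\theta+\theta\otimes\theta$. Integrals are taken with respect to its volume form $dV$, a constant multiple of $\theta\wedge(d\theta)^m$. The Levi-Civita connection $\hat\nabla$ of $g_\theta$ satisfies $\hat\nabla_\xi\xi=0$, and $\dv\xi=0$. We write $\nabla_b$ for the horizontal gradient, $\Delta_b=\dv\nabla_b$ for the sub-Laplacian and $\{e_A\}_{A=1}^{2m}$ for a local orthonormal frame of $HM$.

The Heisenberg group $\HH^m$ is $\CC^m\times\RR$ with $(z,t)(z',t')=(z+z',t+t'+\im\sum_jz_j\bar z_j')$ and $\theta=dt+\sum_j(x_jdy_j-y_jdx_j)$. Its left-invariant orthonormal frame is
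\begin{align*}
X_j=\partial_{x_j}+y_j\partial_t,\qquad Y_j=JX_j=\partial_{y_j}-x_j\partial_t,\qquad\xi=\partial_t,
\end{align*}
and $[X_j,Y_j]=-2\xi$. We use the lattice $\Gamma=\sqrt{2\pi}\,\ZZ[i]^m\times2\pi\ZZ$. On $S^{2m+1}\subset\CC^{m+1}$ we take $\theta=\sum_j(x_jdy_j-y_jdx_j)$. Then $g_\theta$ is the round metric, $\xi$ generates the Hopf action, and $\Delta_b=\Delta-\xi^2$. In both compact examples $\Sigma$ carries the quotient metric.

Embed $(N,h)$ isometrically in a Euclidean space, with second fundamental form $\mathrm{II}$. The space $S^2_1(M,N)$ consists of the maps $f=(f^i)$ with values in $N$ almost everywhere and with $f,\nabla_bf\in L^2$. A map which is locally of this class is \emph{weakly pseudo-harmonic} if
\begin{align}\label{b-el}
\tau_H(f):=\Delta_bf-\sum_A\mathrm{II}(f)(e_Af,e_Af)=0
\end{align}
in the sense of distributions. Its singular set $\Sing f$ is the complement of the largest open set on which $f$ has a continuous representative.

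\begin{theorem}[Xu-Zuily \cite{xuzuily}, cf. Theorem 5.3 in \cite{cdrz}]\label{thm-xz}
A continuous weakly pseudo-harmonic map is smooth.
\end{theorem}

Let $V$ be a compactly supported vector field with flow $\Phi_s$. For smooth $f$, a change of variables gives $E_H(f\circ\Phi_{-s})=\frac12\int\sum_A|df(\Phi_s^*e_A)|^2\,\Phi_s^*dV$. The derivative at $s=0$ is
\begin{align}\label{b-inner}
\delta_f(V)=\int_M\Big(\frac12|d_bf|^2\dv V+\sum_A\la df([V,e_A]),df(e_A)\ra\Big),
\end{align}
where the integrand does not depend on the frame. By the first variation formula,
\begin{align}\label{b-inner2}
\delta_f(V)=\int_M\la\tau_H(f),df(V)\ra\qquad\mbox{for smooth }f.
\end{align}
The field $V$ is \emph{contact} if its flow preserves $HM$. In this case $[V,e_A]$ is horizontal, so \eqref{b-inner} makes sense for all $f\in S^2_1$.

\begin{definition}\label{def-stationary}
A weakly pseudo-harmonic map $f$ is \emph{stationary} if $\delta_f(V)=0$ for every compactly supported contact vector field $V$.
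\end{definition}

Smooth pseudo-harmonic maps are stationary by \eqref{b-inner2}. If $N$ is closed, then \eqref{b-el} and the equations $\delta_f(V)=0$ pass to strong limits in $S^2_1$.

\section{Monotonicity Theorem}\label{sec-mono}

This section proves Theorem \ref{thm-mono}. The Riemannian proof cuts off the dilation field, but the resulting field is not contact. We work instead with Hamiltonians. For a smooth function $u$ on $\HH^m$ and a left-invariant horizontal field $e$, set
\begin{align*}
V_u=u\xi+\frac12\sum_j\big((X_ju)Y_j-(Y_ju)X_j\big),\qquad Q_u(e)=(m+1)(\xi u)|e|^2+e\big((Je)u\big).
\end{align*}
At each point, $Q_u$ is a quadratic form on the horizontal space.

\begin{lemma}\label{lem-ham}
The field $V_u$ is contact, and the integrand of $\delta_f(V_u)$ is $\frac12\sum_iQ_u(\nabla_bf^i)$.
\end{lemma}

\begin{proof}
From $[X_j,Y_j]=-2\xi$ we obtain
\begin{align}\label{c-bracket}
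\dv V_u=(m+1)\xi u,\qquad[V_u,e]=-\frac12\sum_j\big((eX_ju)Y_j-(eY_ju)X_j\big).
\end{align}
Thus $[V_u,e]$ is horizontal and $\la[V_u,e],e\ra=\frac12e((Je)u)$. Now substitute into \eqref{b-inner}.
\end{proof}

Let $\varrho=(|z|^4+4t^2)^{1/4}$ and $D_r=\{\varrho<r\}$. Fix $r>0$ and define
\begin{align*}
\zeta=r^2+|z|^2+2it,\qquad u_r=\im\Psi(\zeta),\qquad
\Psi(\zeta)=\begin{cases}2\sqrt\zeta,&m=1,\\ \log\zeta,&m\ge2,\end{cases}
\end{align*}
with the principal branches. Thus $\Psi'(\zeta)=\zeta^{-\beta/2}$. Since $|\zeta|$ is comparable to $(r+\varrho)^2$,
\begin{align}\label{c-size}
|\nabla_b^ju_r|\le C(r+\varrho)^{2-\beta-j},\qquad j=0,1,2.
\end{align}

\begin{lemma}\label{lem-positive}
For $|e|=1$ we have $Q_{u_r}(e)\ge0$ on $\HH^m$ and $Q_{u_r}(e)\ge\frac12r^{-\beta}$ on $D_r$.
\end{lemma}

\begin{proof}
Write $e=\sum_j(a_jX_j+b_jY_j)$. Since $X_j\zeta=2z_j$ and $Y_j\zeta=-2iz_j$, we have
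\begin{align*}
e\zeta=2\sum_j(a_j-ib_j)z_j,\qquad(Je)\zeta=-i\,e\zeta,\qquad e(e\zeta)=2.
\end{align*}
Hence $\xi u_r=2\re\Psi'$ and $(Je)u_r=-\re(\Psi'\,e\zeta)$, which gives
\begin{align*}
Q_{u_r}(e)=2m\re\Psi'-\re\big(\Psi''(e\zeta)^2\big).
\end{align*}
Let $\alpha=\arg\zeta\in(-\frac\pi2,\frac\pi2)$. Then $|e\zeta|^2\le4|z|^2=4(|\zeta|\cos\alpha-r^2)$, and therefore
\begin{align*}
Q_{u_r}(e)\ge2|\zeta|^{-\beta/2}\Big(m\cos\frac{\beta\alpha}2-\beta\cos\alpha\Big)+2\beta r^2|\zeta|^{-1-\beta/2}.
\end{align*}
The bracket is nonnegative because $\beta\le m$ and $\beta\le2$. On $D_r$ we have $|\zeta|\le2r^2$, so the last term is at least $\beta2^{-\beta/2}r^{-\beta}\ge\frac12r^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-mono}]
By Darboux's theorem there are coordinates centered at $x_0$ in which $\theta$ is the contact form of $\HH^m$. After a linear symplectic change of $z$, the frame $\{E_A\}=\{X_j,Y_j\}$ is $G_\theta$-orthonormal at the origin. Thus
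\begin{align*}
|d_bf|^2=G^{AB}\la E_Af,E_Bf\ra,\qquad G^{AB}=\delta^{AB}+O(\varrho),
\end{align*}
with summation over repeated indices. The size of the chart and the $C^1$ bounds for $G^{AB}$ are uniform for $x_0\in\Omega$. Indeed, we may use finitely many Darboux charts, followed by left translations and by a bounded family of symplectic maps. By \cite{nsw} there is a uniform $c>1$ with $D_{r/c}\subset B_r(x_0)\subset D_{cr}$ for small $r$, and for all $r$ on $\HH^m$. So it suffices to prove
\begin{align*}
\Theta(r)\le C\,\Theta(R),\qquad\mbox{where}\quad\Theta(r)=r^{-\beta}\int_{D_r}|d_bf|^2 .
\end{align*}
We may assume that $\Theta(R)$ is finite.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with
\begin{align}\label{c-chi}
\chi=1\ \mbox{ on }[0,\tfrac12],\qquad\chi=0\ \mbox{ on }[\tfrac34,\infty).
\end{align}
For $r\le R/2$ let $u=\chi(\varrho/R)u_r$, which also satisfies \eqref{c-size}. The contact condition and the volume form depend only on $\theta$. Hence $V=V_u$ is contact on $M$, and stationarity reads
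\begin{align*}
0=\int\Big(\frac12\big(G^{AB}\dv V+VG^{AB}\big)\la E_Af,E_Bf\ra+G^{AB}\la[V,E_A]f,E_Bf\ra\Big).
\end{align*}
By \eqref{c-bracket} and \eqref{c-size}, replacing $G^{AB}$ by $\delta^{AB}$ changes the integrand by at most $C(r+\varrho)^{1-\beta}|d_bf|^2$. On $D_R\setminus D_{R/2}$ we have $|Q_u|\le CR^{-\beta}$. Lemmas \ref{lem-ham} and \ref{lem-positive} now yield
\begin{align}\label{c-almost}
\Theta(r)\le C\,\Theta(R)+C'\int_{D_R}(r+\varrho)^{1-\beta}|d_bf|^2 .
\end{align}
This is trivially true for $R/2\le r\le R$ as well. On $\HH^m$ we have $C'=0$, and the inequality is proved. In general, a dyadic decomposition bounds the last integral by
\begin{align*}
C\sum_{j\ge0,\ 2^{-j}R\ge r}2^{-j}R\,\Theta(2^{-j}R)\le2CR\sup_{[r,R]}\Theta .
\end{align*}
Take the supremum of \eqref{c-almost} over $r\in[r_1,R]$, where $r_1>0$ is arbitrary. If $R_0$ is small, the last term is absorbed by the left side. This proves \eqref{a-mono}.

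It remains to show that $\beta$ is optimal on $\HH^m$. For $m\ge2$ this follows from Theorem \ref{thm-small} (i), whose proof is independent of this section. Let $m=1$ and write $X=X_1$, $Y=Y_1$. Choose $0\le\eta_0\in C_0^\infty(\RR^2)$ with $\eta_0(0)>0$ and set $\eta=\eta_0(y,t-xy)$. Then $X\eta=0$, and hence $XY\eta=-2\xi\eta$. Given $R>1$, the tensor
\begin{align*}
h=R^{-3}(dx^2+dy^2)+\eta\,dy^2-\frac14(Y\eta)(dx\otimes\theta+\theta\otimes dx)+\Lambda\,\theta\otimes\theta
\end{align*}
is positive definite on $B_{2R}(0)$ if the constant $\Lambda$ is large. Let $f$ be the identity map into $(B_{2R}(0),h)$. For a compactly supported field $V=aX+bY+c\,\xi$ we have
\begin{align*}
[V,X]&=-(Xa)X-(Xb)Y+(2b-Xc)\xi,\\
[V,Y]&=-(Ya)X-(Yb)Y-(2a+Yc)\xi.
\end{align*}
The terms of \eqref{b-inner} containing $R^{-3}$ integrate to zero, and so
\begin{align*}
\delta_f(V)&=\int\Big(\frac\eta2(Xa-Yb+\xi c)-\frac14(Y\eta)(2b-Xc)\Big)
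=-\int\Big(\frac a2X\eta+\frac c4(2\xi\eta+XY\eta)\Big)=0 .
\end{align*}
Since $df$ is onto, \eqref{b-inner2} shows that $f$ is pseudo-harmonic. Its energy density is $|d_bf|^2=2R^{-3}+\eta$. The integral of this function is at most $CR$ over $B_R(0)$ and at least $C^{-1}$ over $B_1(0)$, with $C$ independent of $R$. Letting $R\to\infty$ excludes every exponent larger than $1$.
\end{proof}

\section{Pseudo-Harmonic Maps Of Small Energy}\label{sec-small}

From now on $m\ge2$. We look for maps which pass from the south pole to the north pole of a sphere across a thin cylinder around a Reeb orbit. Normally such a cylinder would shrink to lower its energy. We prevent this by letting the map rotate both around the orbit and along it, so that the two rotations cancel in the horizontal derivative at one particular radius.

Let $k\ge1$ be an integer, to be fixed in Lemma \ref{lem-barrier}, and let
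\begin{align*}
P(z)=z^{\otimes k}\in\mathrm{Sym}^k\CC^m\cong\RR^n,\qquad n=2\binom{m+k-1}{k}.
\end{align*}
The components of $P$ are holomorphic homogeneous polynomials of degree $k$, and $|P(z)|=|z|^k$. With $\sigma\in S^{2m-1}$, write the points of $\HH^m$ as $(r\sigma,t)$ and the points of $S^{2m+1}$ as $(e^{it}\cos r,\sigma\sin r)$, where $0\le r\le\frac\pi2$ in the second case. For a positive integer $\ell$ consider
\begin{align}\label{d-ansatz}
v=\big(\sin\phi(s)\,\omega,\ \cos\phi(s)\big)\in S^n,\qquad\omega=e^{i\ell t}P(\sigma),\qquad s=\sqrt\ell\,r .
\end{align}
We denote the north pole $(0,1)$ by $y_0$. To treat both domains at once, put $\kappa=1/\ell$ on the sphere and $\kappa=0$ on $\HH^m$. Then $s\in(0,L)$, and we set
\begin{align*}
L=\frac\pi{2\sqrt\kappa},\qquad T=\frac{\tan(\sqrt\kappa s)}{\sqrt\kappa},\qquad\mu=\Big(\frac{\sin(\sqrt\kappa s)}{\sqrt\kappa}\Big)^{2m-1}\cos(\sqrt\kappa s).
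\end{align*}
For $\kappa=0$ this means $L=\infty$, $T=s$ and $\mu=s^{2m-1}$. In both cases $dV=\ell^{-m}\mu\,ds\,d\sigma\,dt$. Finally let
\begin{align}\label{d-pq}
p=\frac{\mu'}\mu=\frac{2m-1}T-\kappa T,\qquad q=\Big(\frac kT-T\Big)^2+2(m-1)k\Big(\frac1{T^2}+\kappa\Big).
\end{align}

\begin{lemma}\label{lem-reduce}
Let $v_\phi=(\cos\phi\,\omega,-\sin\phi)$. For $0<s<L$, the map \eqref{d-ansatz} satisfies $\la v_\phi,dv\ra=d\phi$ and
\begin{align*}
|d_bv|^2=\ell\,(\phi'^2+q\sin^2\phi),\qquad\tau_H(v)=\ell\,(\phi''+p\phi'-q\sin\phi\cos\phi)\,v_\phi .
\end{align*}
\end{lemma}

\begin{proof}
Let $\partial_\vartheta$ generate the action $\sigma\mapsto e^{i\vartheta}\sigma$. Then $\partial_\vartheta P=ikP$ and $\Delta_{S^{2m-1}}P=-k(k+2m-2)P$. On $\HH^m$ we have $\Delta_b=\Delta_z-2\partial_t\partial_\vartheta+r^2\partial_t^2$, so
\begin{align*}
-\Delta_b\omega=\Big(\frac{k(k+2m-2)}{r^2}-2k\ell+\ell^2r^2\Big)\omega .
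\end{align*}
On the sphere $g_\theta=dr^2+\cos^2r\,dt^2+\sin^2r\,g_{S^{2m-1}}$ and $\xi=\partial_t+\partial_\vartheta$, so
\begin{align*}
-\Delta_b\omega=\Big(\frac{k(k+2m-2)}{\sin^2r}+\frac{\ell^2}{\cos^2r}-(k+\ell)^2\Big)\omega .
\end{align*}
In both cases this says $\Delta_b\omega=-\ell q\,\omega$. As $|\omega|=1$, it follows that $|d_b\omega|^2=\ell q$. Moreover $\nabla_br=\partial_r$ has unit length, $\partial_r\omega=0$, and $\Delta_b\phi=\ell(\phi''+p\phi')$. The lemma now follows from $\tau_H(v)=\Delta_bv+|d_bv|^2v$ and $(\omega,0)=\sin\phi\,v+\cos\phi\,v_\phi$.
\end{proof}

So we have to solve
\begin{align}\label{d-ode}
(\mu\phi')'=\mu q\sin\phi\cos\phi\qquad\mbox{on }(0,L).
\end{align}
For large $k$, the function $q$ has a deep well near $s=\sqrt k$. The next lemma, which is proved in the Appendix, says that the well traps a transition from $\pi$ to $0$.

\begin{lemma}\label{lem-barrier}
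There are an integer $k$ and numbers $\kappa_0\in(0,1]$, $\delta\in(0,\frac\pi2)$ and $1<s_1<s_2$, depending only on $m$, such that the following holds for $0\le\kappa\le\kappa_0$. We have $L>4s_2$, and there are Lipschitz functions $0\le\phi_-\le\phi_+\le\pi$ on $(0,L)$ with $\phi_-\ge\pi-\delta$ on $(0,s_1]$, $\phi_+\le\delta$ on $[s_2,L)$, and
\begin{align*}
\pm\big[(\mu\phi_\pm')'-\mu q\sin\phi_\pm\cos\phi_\pm\big]\le0
\end{align*}
in the sense of distributions.
\end{lemma}

We fix these constants, and with them $n$. Unless stated otherwise, the constants below depend only on $m$ and on the order of differentiation.

\begin{lemma}\label{lem-profile}
For $0\le\kappa\le\kappa_0$, equation \eqref{d-ode} has a solution $\phi$ with $\phi_-\le\phi\le\phi_+$ and with the following properties.
\begin{enumerate}[(i)]
\item If $y$ is the distance from $s$ to a finite endpoint of $(0,L)$, then $\sin\phi+y|\phi'|=O(y^\alpha)$ as $y\to0$, for some $\alpha>0$. Here the constants may depend on $\kappa$.
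\item There is $\gamma>0$ such that $|\phi^{(j)}(s)|\le C_je^{-\gamma s}$ for all $j\ge0$ and $s_2\le s<L/2$.
\item $\displaystyle C^{-1}\le\int_{s_1}^{s_2}\phi'^2\mu\,ds\le\int_0^L(\phi'^2+q\sin^2\phi)\,\mu\,ds\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a compact subinterval of $(0,L)$, start from $\phi_0=\phi_+$ and solve
\begin{align*}
-(\mu\phi_{i+1}')'+\mu q\phi_{i+1}=\mu q(\phi_i-\sin\phi_i\cos\phi_i)
\end{align*}
with the boundary values of $\phi_+$. The right side is nondecreasing in $\phi_i$. By the weak maximum principle, the sequence decreases to a solution of \eqref{d-ode} between $\phi_-$ and $\phi_+$. An exhaustion of $(0,L)$ and the Arzel\`a-Ascoli theorem give $\phi$.

Since $m\ge2$, the quadratic form $(ka-b)^2+2(m-1)ka^2$ in $(a,b)$ is positive definite. Hence \eqref{d-pq} gives
\begin{align}\label{d-coercive}
C^{-1}(T^2+T^{-2})\le q\le C(T^2+T^{-2}),\qquad1+p^2\le Cq .
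\end{align}
Put $\psi=\pi-\phi$ on $(0,s_1]$ and $\psi=\phi$ on $[s_2,L)$. Then $0\le\psi\le\delta$ and $\psi$ solves \eqref{d-ode}, so
\begin{align*}
\mathcal L\psi:=\psi''+p\psi'-c_0q\psi\ge0,\qquad c_0=\frac{\sin2\delta}{2\delta}>0 .
\end{align*}

Near a finite endpoint, $|p|\le C/y$ and $q$ is comparable to $y^{-2}$. So $\mathcal L(y^{\pm\alpha})\le0$ there for small $\alpha>0$. The maximum principle gives $\psi\le Cy^\alpha+\epsilon y^{-\alpha}$ for every $\epsilon>0$, and thus $\psi\le Cy^\alpha$. By the mean value theorem, $|\psi'|\le Cy^{\alpha-1}$ at some point whose distance to the endpoint lies in $[y,2y]$. Integrating \eqref{d-ode} from that point proves (i).

By \eqref{d-coercive}, $\mathcal L(e^{\pm2\gamma s})\le0$ for some $\gamma>0$ independent of $\kappa$. Compare $\phi$ with $\delta e^{-2\gamma(s-s_2)}+\epsilon e^{2\gamma s}$ on $[s_2,L)$, using (i) when $L$ is finite. As $\epsilon\to0$ we get $\phi\le Ce^{-2\gamma s}$. On $[s_2,\frac34L)$, the function $p$ and its derivatives are bounded, while $q$ and its derivatives are $O(s^2)$, uniformly in $\kappa$. The mean value argument on $[s,s+1]$ gives $|\phi'|\le Cs^2e^{-2\gamma s}$ for $s_2\le s<L/2$. Differentiating the equation then proves (ii).

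On $[s_1,s_2]$ the equation bounds $\phi'$ uniformly, and $\phi$ drops by at least $\pi-2\delta$. This gives the lower bound in (iii), and the upper bound for the part of the integral over $[s_1,s_2]$. On the two remaining intervals we integrate
\begin{align*}
(\mu\phi'\sin\phi)'=\cos\phi\,(\phi'^2+q\sin^2\phi)\,\mu .
\end{align*}
On each of them $\cos\phi$ has a fixed sign and $|\cos\phi|\ge\cos\delta$. The function $\mu\phi'\sin\phi$ is uniformly bounded at $s_1$ and $s_2$, and it tends to zero at $0$ and $L$ by (i) and (ii). This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-small}]
Let $\ell\ge1$ on $\HH^m$ and $\ell\ge1/\kappa_0$ on the sphere. Define $v$ by \eqref{d-ansatz}, with $\phi$ from Lemma \ref{lem-profile}. Let $Z$ be the set $\{r=0\}$, together with $\{r=\frac\pi2\}$ in the case of the sphere. By Lemma \ref{lem-reduce}, $v$ is smooth and pseudo-harmonic outside $Z$. By Lemma \ref{lem-profile} (i), it extends continuously, by $-y_0$ on $\{r=0\}$ and by $y_0$ on $\{r=\frac\pi2\}$, and $|dv|=O(\operatorname{dist}(\cdot,Z)^{\alpha-1})$.

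The components of $Z$ are submanifolds of codimension at least two. Hence $dv\in L^2_{loc}$. Moreover, there are functions $0\le\eta_i\le1$ vanishing near $Z$ with $\eta_i\to1$ almost everywhere and $d\eta_i\to0$ in $L^2_{loc}$. Multiplying test functions by $\eta_i$ shows that $v$ is weakly pseudo-harmonic across $Z$. By Theorem \ref{thm-xz}, $v$ is smooth.

By Lemmas \ref{lem-reduce} and \ref{lem-profile} (iii), the energy of $v$ per unit length in $t$ is at most $C\ell^{1-m}$, and $\max|d_bv|^2\ge C^{-1}\ell$. On the sphere this is (ii). On $\HH^m$ take $\ell=1$. Since $|t|\le CR^2$ on $B_R(0)$, we obtain (i).
\end{proof}

\section{Prescribed Singular Set Theorem}\label{sec-sing}

Suppose that $M$ is $S^{2m+1}$ or $\Gamma\backslash\HH^m$. We will cut off the maps of Section \ref{sec-small}, place many of them in disjoint tubes, and absorb the errors into the metric of the target.

\begin{definition}
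A pair of smooth maps $v:M\to S^n$, $a:M\to\RR$ is \emph{admissible} if
\begin{align*}
\la\tau_H(v),dv\ra=(m-1)\,da\qquad\mbox{and}\qquad\xi a=0 .
\end{align*}
Regarding $\tau_H(v)$ as a function with values in $\RR^{n+1}$, we define the \emph{weight} of the pair by
\begin{align*}
w(x,y)=1+a(x)+\frac1m\la\tau_H(v)(x),y\ra,\qquad(x,y)\in M\times S^n .
\end{align*}
\end{definition}

For $o\in\Sigma$, let $U(o,\rho)$ be the preimage under $\Pi$ of the open ball of radius $\rho$ around $o$.

\begin{lemma}\label{lem-tube}
Let $o\in\Sigma$ and $0<\rho\le\frac12$, and let $\ell\ge1/\kappa_0$ be an integer with $\sqrt\ell\rho\ge2s_2$. Then there is an admissible pair $(v,a)$, equal to $(y_0,0)$ outside $U(o,\frac34\rho)$, such that $v=-y_0$ on $\Pi^{-1}(o)$, the function $|d_bv|^2$ is Reeb invariant, and
\begin{gather}
\|w-1\|_{C^j}\le C_j\,\ell^{j+3}e^{-\gamma\sqrt\ell\rho/2}\qquad\mbox{for all }j\ge0,\label{e-error}\\
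C^{-1}\ell^{1-m}\le\int_M|d_bv|^2\le C\ell^{1-m},\qquad|dv|\le C\sqrt\ell\,|d_bv| .\label{e-energy}
\end{gather}
The integral in \eqref{e-energy} does not depend on $o$.
\end{lemma}

\begin{proof}
A unitary transformation or a left translation identifies $U(o,\rho)$ with the set $\{r<\rho\}$ of Section \ref{sec-small}, where $t\in\RR/2\pi\ZZ$. With $\chi$ as in \eqref{c-chi}, define $v$ by \eqref{d-ansatz} with $\phi$ replaced by
\begin{align*}
\tilde\phi(s)=\chi\Big(\frac s{\sqrt\ell\rho}\Big)\phi(s),
\end{align*}
and extend it by $y_0$. On $\{r<\rho/2\}$ this is the smooth pseudo-harmonic map constructed above. By Lemma \ref{lem-reduce}, $\tau_H(v)=g(s)v_{\tilde\phi}$ for a function $g$ supported in $\{\frac12\rho\le r\le\frac34\rho\}$, and $\la\tau_H(v),dv\ra=g\tilde\phi'\,ds$. Put
\begin{align*}
a(s)=-\frac1{m-1}\int_s^{\sqrt\ell\rho}g\tilde\phi' .
\end{align*}
This function is constant for $r\le\frac12\rho$ and zero for $r\ge\frac34\rho$. So it extends smoothly to $M$, and $(v,a)$ is admissible.

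On the annulus $\{\frac12\rho\le r\le\frac34\rho\}$ we have $s_2\le\frac12\sqrt\ell\rho\le s<L/2$ and $\ell q\le C\ell^2$. Since $1/\rho\le\sqrt\ell$, each derivative of $\omega$, of the cut-off or of the coefficients costs at most a factor $C\ell$ there. Thus \eqref{e-error} follows from Lemma \ref{lem-profile} (ii). On the annulus we also have $\phi\le\delta$ and $q\ge C^{-1}$, so
\begin{align*}
\tilde\phi'^2+q\sin^2\tilde\phi\le C(\phi'^2+q\sin^2\phi).
\end{align*}
As $\tilde\phi=\phi$ on $(0,s_2]$, Lemma \ref{lem-profile} (iii) gives the energy bounds. Finally, $|\xi v|\le(k+\ell)\sin\tilde\phi$ and $|d_bv|^2\ge C^{-1}\ell\sin^2\tilde\phi$, which gives the last inequality.
\end{proof}

\begin{lemma}\label{lem-graph}
If $(v,a)$ is admissible and its weight $w$ is positive, then $x\mapsto(x,v(x))$ is a pseudo-harmonic map from $M$ to $(M\times S^n,\ w\,g_\theta+g_{S^n})$.
\end{lemma}

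\begin{proof}
The horizontal energy of a map $(\Phi,u):M\to M\times S^n$ is
\begin{align*}
\frac12\int_M\big(w(\Phi,u)|d_b\Phi|^2+|d_bu|^2\big).
\end{align*}
We vary $(\mathrm{id},v)$ in a direction $(V,W)$, where $V$ is any vector field on $M$ and $W\perp v$. Write $F=\tau_H(v)$. Since $\la F,v\ra=0$, we have $w(x,v(x))=1+a(x)$ and
\begin{align*}
\la dF(V),v\ra=-\la F,dv(V)\ra=-(m-1)Va .
\end{align*}
Therefore the variation $\dot w$ of $w(\Phi,u)$ satisfies
\begin{align*}
m\dot w=mVa+\la dF(V),v\ra+\la F,W\ra=Va+\la F,W\ra .
\end{align*}
Also $|d_b\,\mathrm{id}|^2=2m$, and $\hat\nabla_\xi\xi=0$ gives $\sum_A\la\hat\nabla_{e_A}V,e_A\ra=\dv V-\xi(\theta(V))$. Hence the first variation of the energy is
\begin{align*}
\int_M\Big(m\dot w+(1+a)\big(\dv V-\xi(\theta(V))\big)-\la F,W\ra\Big)
=\int_M\dv\big((1+a)V\big)+\int_M\theta(V)\,\xi a=0 .
\end{align*}
\end{proof}

The metric in Lemma \ref{lem-graph} depends on the map. An additional circle $S^1=\RR/2\pi\ZZ$, with coordinate $\lambda$, lets us use one metric for a whole sequence.

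\begin{lemma}\label{lem-one}
Let $(u_i,a_i)$ be admissible pairs whose weights $w_i$ converge in $C^\infty$ to a positive function $w_\infty$. After passing to a subsequence, there is a smooth positive function $w$ on $N=M\times S^n\times S^1$, equal to $w_\infty$ at $\lambda=0$, such that all the maps
\begin{align*}
f_i(x)=(x,u_i(x),1/i)
\end{align*}
are pseudo-harmonic for $h=w\,g_\theta+g_{S^n}+d\lambda^2$. The subsequence can be chosen so that $w$ lies in any given $C^\infty$-neighborhood of $w_\infty$.
\end{lemma}

\begin{proof}
For $i\ge2$ fix $\eta_i\in C^\infty(S^1)$ which equals $1$ near $[0,\frac1i]$ and $0$ near $[\frac1{i-1},1]$. If we pass to a subsequence which converges fast enough, then
\begin{align*}
w=w_1+\sum_{i\ge2}\eta_i(\lambda)(w_i-w_{i-1})
\end{align*}
converges in $C^\infty(N)$ and is as close to $w_\infty$ as we wish. In particular it is positive. At $\lambda=0$ it equals $w_\infty$. At $\lambda=1/i$ we have $w=w_i$ and $\partial_\lambda w=0$. So the slice $\{\lambda=1/i\}$ is totally geodesic and carries the metric of Lemma \ref{lem-graph}.
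\end{proof}

Pairs from Lemma \ref{lem-tube} which belong to finitely many disjoint tubes can be combined: use each pair in its own tube, and $(y_0,0)$ elsewhere. The result is admissible, and its function $w-1$ is the sum of the individual ones.

\begin{proof}[Proof of Theorem \ref{thm-sing}]
For each $j$ take a finite $1/j$-net of $K$, and move each of its points off $K$ by less than $1/j$. This is possible since $K$ is nowhere dense. We obtain distinct points $o_i\in\Sigma\setminus K$ whose set of accumulation points is $K$. Choose $0<\rho_i\le2^{-i}$ less than one third of the distance from $o_i$ to $K\cup\{o_j:j\ne i\}$. Then the tubes $U(o_i,\rho_i)$ are pairwise disjoint and do not meet $\Pi^{-1}(K)$.

Fix $j_0\ge0$ and $0<\epsilon<\frac12$. Apply Lemma \ref{lem-tube} in the $i$-th tube, with $\ell_i\ge4^i$ so large that the right side of \eqref{e-error} for $j=i+j_0$ is less than $2^{-i}\epsilon$. Call the resulting map $v_i$, and set
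\begin{align*}
u_i=y_0+\sum_{j\le i}(v_j-y_0),\qquad u=y_0+\sum_{j=1}^\infty(v_j-y_0).
\end{align*}
Each $u_i$ belongs to an admissible pair, and the weights converge in $C^\infty$ to a function $w_\infty$ with $\|w_\infty-1\|_{C^{j_0}}<\epsilon$. Since $\sum\ell_i^{1-m}<\infty$, \eqref{e-energy} shows that $u_i\to u$ strongly in $S^2_1$. Lemma \ref{lem-one} provides a metric $h$ with $\|w-1\|_{C^{j_0}}<2\epsilon$ and smooth pseudo-harmonic maps $f_i:M\to(N,h)$. They converge strongly in $S^2_1$ to
\begin{align*}
f(x)=(x,u(x),0).
\end{align*}
Hence $f$ is a stationary pseudo-harmonic map.

A point outside $\Pi^{-1}(K)$ has a neighborhood which meets only finitely many tubes, so $f$ is smooth there. Now let $x\in\Pi^{-1}(K)$. A subsequence of the points $o_i$ tends to $\Pi(x)$, and $\rho_i\to0$. So every neighborhood of $x$ contains, for some $i$, a point of $\Pi^{-1}(o_i)$ and an open subset of $U(o_i,\rho_i)\setminus U(o_i,\frac34\rho_i)$. Near that point $u$ is close to $-y_0$, and on that open subset $u=y_0$. Therefore $f$ has no continuous representative near $x$, and $\Sing f=\Pi^{-1}(K)$.
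\end{proof}

\begin{remark}\label{rem-all}
The restriction to contact fields in Definition \ref{def-stationary} is not the cause of these singularities. By \eqref{e-energy} and the Cauchy inequality,
\begin{align*}
\int_M|dv_i|^2\le C\ell_i^{2-m},\qquad\int_M|dv_i|\le C\rho_i^m,\qquad\int_M|d_bv_i||dv_i|\le C\ell_i^{3/2-m}.
\end{align*}
Thus $f\in W^{1,1}$ and $|d_bf||df|\in L^1$, so that \eqref{b-inner} makes sense for every smooth vector field $V$. Dominated convergence gives $\delta_f(V)=\lim\delta_{f_i}(V)=0$. If $m\ge3$, then $f_i\to f$ even in the Riemannian Sobolev space $W^{1,2}$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-defect}]
A Reeb invariant measure is determined by its push-forward to $\Sigma$, and such measures converge weakly if and only if their push-forwards do. Suppose first that $\Pi_*\nu=\sum_jc_j\delta_{o_j}$ is a finite sum of point masses. For large $\ell$ put
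\begin{align*}
\rho=\ell^{-\frac12+\frac1{4m}},
\end{align*}
and let $\mathcal E_\ell$ be the integral in \eqref{e-energy}. Since $\lfloor c_j/\mathcal E_\ell\rfloor=O(\ell^{m-1})$ and $\dim\Sigma=2m$, we can place this number of disjoint balls of radius $\rho$ within distance
\begin{align*}
O\big(\ell^{\frac{m-1}{2m}}\rho\big)=O\big(\ell^{-\frac1{4m}}\big)
\end{align*}
of $o_j$. Combine the corresponding pairs from Lemma \ref{lem-tube} into an admissible pair $(u_\ell,a_\ell)$ with weight $w_\ell$. We have $\sqrt\ell\rho=\ell^{1/(4m)}$ and $\mathcal E_\ell\to0$. So by \eqref{e-error}, as $\ell\to\infty$,
\begin{align}\label{e-three}
w_\ell\to1\ \mbox{ in }C^\infty,\qquad u_\ell\to y_0\ \mbox{ in }L^2,\qquad|d_bu_\ell|^2\,dV\rightharpoonup\nu .
\end{align}

Finite sums of point masses are weakly dense in the finite measures on $\Sigma$. Hence a diagonal argument gives admissible pairs satisfying \eqref{e-three} for every invariant $\nu$. Apply Lemma \ref{lem-one} with $w_\infty=1$. The maps $f_i$ converge weakly in $S^2_1$ to $f(x)=(x,y_0,0)$, and
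\begin{align*}
|d_bf_i|^2=2m\,w_i(x,u_i(x))+|d_bu_i|^2,\qquad|d_bf|^2=2m .
\end{align*}
The theorem follows from \eqref{e-three}.
\end{proof}

\section{Appendix}

It remains to construct the barriers of Section \ref{sec-small}. We first do so for the limit equation as $k\to\infty$.

\begin{proof}[Proof of Lemma \ref{lem-barrier}]
Write $s=\sqrt k+x$. For $\kappa=0$ and $k\to\infty$, \eqref{d-pq} shows that $p\to0$ and $q\to q_\infty(x)=4x^2+2m-2$, locally uniformly in $x$. The limit equation is
\begin{align}\label{f-limit}
\phi''=q_\infty\sin\phi\cos\phi .
\end{align}
By a \emph{descending arc} of an equation in the variable $x$ we mean a solution on an interval $[a,b]\subset(0,\infty)$ such that
\begin{align*}
\phi(a)=\pi,\qquad\phi'<0\ \mbox{ on }[a,b),\qquad\phi'(b)=0<\phi''(b),\qquad0<\phi(b)<\frac\pi2 .
\end{align*}

We claim that \eqref{f-limit} has a descending arc. Let $x_0$ be large and let $\phi$ be the solution with $\phi(x_0)=\frac\pi2$ and $\phi'(x_0)=-\sqrt{q_\infty(x_0)}$. The function $H=\phi'^2-q_\infty\sin^2\phi$ satisfies
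\begin{align*}
H(x_0)=0,\qquad H'=-8x\sin^2\phi .
\end{align*}

For $x>x_0$, $H$ is negative and nonincreasing. So $q_\infty\sin^2\phi\ge-H>0$, and $\phi$ stays positive. If $\phi'$ were negative on all of $[x_0,\infty)$, then for $x\ge x_0+1$ we would have
\begin{align*}
\phi''\ge\sqrt{q_\infty(x_0)}\,\sqrt{-H(x_0+1)}\,\cos\phi(x_0+1)>0,
\end{align*}
which is a contradiction. Hence $\phi'$ has a first zero $b>x_0$. There $0<\phi(b)<\frac\pi2$, and so $\phi''(b)>0$.

For $0<x<x_0$ we have $H>0$, and hence $\phi'\le-\sqrt H$. As long as $\frac\pi2\le\phi\le\pi$, the function $\phi$ is concave, so $|\phi'|\le\sqrt{q_\infty(x_0)}$. It follows that $\frac\pi2\le\phi\le\frac{3\pi}4$ on $[x_1,x_0]$, where $x_1=x_0-\pi/(4\sqrt{q_\infty(x_0)})$. Consequently
\begin{align*}
H(x_1)\ge4x_1(x_0-x_1)=\frac{\pi x_1}{\sqrt{q_\infty(x_0)}}\longrightarrow\frac\pi2\qquad\mbox{as }x_0\to\infty .
\end{align*}
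Fix $x_0$ so that $H(x_1)\ge1$ and $x_1>2$. Then $\phi'\le-1$ on $(0,x_1]$, so $\phi$ takes the value $\pi$ at a point $a\ge x_1-\frac\pi2>0$. This proves the claim.

The zero of $\phi-\pi$ at $a$ and the zero of $\phi'$ at $b$ are simple. Solutions of $\phi''+p\phi'=q\sin\phi\cos\phi$ with given initial data depend continuously, in $C^2$ on compact intervals, on the coefficients in $C^0$. Hence a descending arc persists under small uniform changes of $p$ and $q$, and $a$, $b$ and $\phi(b)$ change only slightly. The substitution $\psi(x)=\pi-\phi(-x)$ turns \eqref{d-ode} into the reflected equation
\begin{align*}
\psi''-p(\sqrt k-x)\,\psi'=q(\sqrt k-x)\sin\psi\cos\psi,
\end{align*}
whose limit is again \eqref{f-limit}. So we can first fix $k$ large, and then $\kappa_0$ small, such that for $0\le\kappa\le\kappa_0$ equation \eqref{d-ode} has a descending arc $\phi$ on $[a,b]$ and the reflected equation has a descending arc $\psi$ on $[a',b']$. Moreover, there are constants $b_0<\sqrt k-1$ and $\delta<\frac\pi2$, independent of $\kappa$, with $b,b'\le b_0$ and $\phi(b),\psi(b')\le\delta$. Put $s_1=\sqrt k-b_0$ and $s_2=\sqrt k+b_0$, and decrease $\kappa_0$ so that $L>4s_2$.

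Extend both arcs to $\RR$ as continuous functions which are constant on each side of their intervals, and define
\begin{align*}
\phi_+(s)=\phi(s-\sqrt k),\qquad\phi_-(s)=\pi-\psi(\sqrt k-s).
\end{align*}
Both functions take values in $[0,\pi]$. We have $\phi_+=\pi$ for $s\le\sqrt k$ and $\phi_-=0$ for $s\ge\sqrt k$, so $\phi_-\le\phi_+$. The required bounds on $(0,s_1]$ and $[s_2,L)$ hold by construction.

The function $\phi_+$ solves \eqref{d-ode} for $x<a$ and for $a<x<b$. Its derivative jumps downward at $a$ and is continuous at $b$. For $x>b$ it is a constant in $(0,\frac\pi2)$, so that $\sin\phi_+\cos\phi_+>0$. Hence $(\mu\phi_+')'\le\mu q\sin\phi_+\cos\phi_+$ in the sense of distributions. Reflection gives the opposite inequality for $\phi_-$.
\end{proof}

\end{document}
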